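# A short proof that small quasi-periodic Schrödinger operators have homogeneous spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Damanik, Goldstein and Lukic proved that a Schrödinger operator on the line with a small analytic quasi-periodic potential and Diophantine frequency has homogeneous spectrum, with constant 1/2. We give a short proof from first principles. It rests on one conjugation lemma, the monotonicity of the eigenvalues of a symmetric 2×2 matrix, and a counting argument. It needs only finite smoothness, and it gives a homogeneity constant tending to the optimal value 1.

## 1. Introduction

Let $\omega\in\mathbb R^\nu$ satisfy
$$|n\cdot\omega|\ge a|n|^{-b}\qquad(n\in\mathbb Z^\nu\setminus\{0\}),\tag{1}$$
where $0<a<1$ and $b\ge1$. Here $|n|$ is the $\ell^1$ norm; the Euclidean and maximum norms work equally well. Let $U(\theta)=\sum_{n\in\mathbb Z^\nu}c(n)e^{2\pi i n\cdot\theta}$ be real-valued, and put
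$$V(x)=U(x\omega),\qquad H=-\frac{d^2}{dx^2}+V\ \text{ on }L^2(\mathbb R),\qquad \Sigma=\operatorname{spec}H.$$
Following Carleson, $\Sigma$ is called *homogeneous with constant $\tau$* if $|\Sigma\cap(E-\sigma,E+\sigma)|>\tau\sigma$ for all $E\in\Sigma$ and all $\sigma>0$. The main theorem of [DGL] is the following.

**Theorem H** (Damanik–Goldstein–Lukic). *Let $b>\nu$ and $0<\kappa_0\le1$. There is $\varepsilon_0=\varepsilon_0(\kappa_0,a,b)>0$ such that, if $c(0)=0$ and $|c(n)|\le\varepsilon e^{-\kappa_0|n|}$ with $0<\varepsilon<\varepsilon_0$, then $\Sigma$ is homogeneous with constant $1/2$.*

We prove a slightly stronger statement. Set
$$s=100b,\qquad \delta(U)=\sum_n|c(n)|(1+|n|)^s .$$

**Theorem 1.** *There are $\delta_0,C>0$, depending only on $a$ and $b$, such that if $\delta(U)\le\delta_0$, then*
$$|\Sigma\cap(E-\sigma,E+\sigma)|\ \ge\ \bigl(1-C\|V\|_\infty^{1/10}\bigr)\,\sigma\qquad\text{for all }E\in\Sigma,\ \sigma>0 .$$

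Theorem H follows at once. Under its hypotheses,
$$\|V\|_\infty\le\delta(U)\le\varepsilon\sum_n e^{-\kappa_0|n|}(1+|n|)^s,$$
and the last sum is bounded in terms of $\kappa_0$ and $b$ because $\nu<b$. In fact we obtain every constant $\tau<1$ for small enough $\varepsilon$. Taking $E=\min\Sigma$ shows that $\tau\geq1$ is impossible.

### Earlier proofs

The proof in [DGL] labels the gaps by $m\in\mathbb Z^\nu$. It uses that their lengths decay exponentially in $|m|$, while their mutual distances decay at most polynomially. Both facts are deduced from the multiscale analysis of Damanik and Goldstein [DG], a paper of more than 180 pages.

The simplest other route we know is the dynamical one of Leguil [L] and Leguil, You, Zhao and Zhou [LYZZ], written mainly for discrete operators. It was extended to finitely smooth discrete operators by Cai and Wang [CW], whose gap bounds were recently sharpened in [CGH]. Dirac operators are treated in [FLLZ]. This route also proves decay and separation of labelled gaps. In the form given in [LYZZ, CW], it combines:

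1. quantitative almost reducibility, with a record of the resonances encountered;
2. the rotation number and the gap-labelling theorem [JM];
3. exact reducibility at gap edges, with bounds in terms of the label;
4. the Moser–Pöschel argument [MP], which turns these bounds into gap estimates;
5. Hölder continuity of the integrated density of states (see [HA]), which separates the gaps.

### What is new

The contribution of this paper is the proof. It dispenses with items 2, 3 and 5. It needs only a crude form of item 1, proved below, in which no record of resonances is kept. In place of estimates on labelled gaps, it establishes the following one-sided estimate for
$$d(\lambda)=\operatorname{dist}(\lambda,\Sigma).$$

**Proposition 2.** *There are $\delta_1>0$ and $C_0\ge1$, depending only on $a$ and $b$, such that the following holds if $\delta(U)\le\delta_1$. For every $E\in\Sigma$ and $\sigma>0$, we have $d\le C_0\sigma^{10/9}$ on all of $[E-\sigma,E]$ or on all of $[E,E+\sigma]$.*

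The reason is as follows. For $|t|\le\sigma$, the eigenvalue equation at energy $E+t$ is conjugate, up to a small error, to a constant system. This system is described by a symmetric matrix that is nondecreasing in $t$. Energies in the spectrum correspond to nearly semidefinite matrices, and semidefiniteness persists when $t$ moves in one of the two directions.

Finite smoothness and the constant near 1 are by-products. The labelled gap estimates that [DGL] uses as an intermediate step (Theorem G there) are neither used nor reproved.

Several ingredients are borrowed ideas, although we prove them in the form we need:

- Lemma 5 is a version of Eliasson's KAM step [E], including the removal of a resonance by a rotation, which goes back to [MP]. We use weighted Fourier norms, as in [HY].
- Averaging the energy perturbation after conjugation is the idea of [MP]. Monotonicity in the energy was used to bound gaps in [L].
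- Lemma 3 is a quantitative relative of Johnson's description of the spectrum by exponential dichotomy [J].
- Separation of gaps in terms of their lengths rather than their labels appears in [DGSV], for positive Lyapunov exponents.

Nothing beyond textbook analysis is quoted. Throughout, $C$ denotes constants depending only on $a$ and $b$. For a matrix, $|\cdot|$ is the operator norm. The unsubscripted norm $\|\cdot\|$ is that of $L^2(\mathbb R)$.

## 2. Proposition 2 implies Theorem 1

Put $\gamma=2\|V\|_\infty$. Choose $\delta_0\le\delta_1$ so small that $\delta(U)\le\delta_0$ forces $\gamma^{1/10}\le 1/(4C_0)$.

Since $H$ is a bounded perturbation of $-d^2/dx^2$, we have $\Sigma\subset[-\gamma/2,\infty)$, and $d\le\gamma/2$ on $[0,\infty)$. Hence every component of $\mathbb R\setminus\Sigma$ other than $(-\infty,\min\Sigma)$ has length at most $\gamma$.

Fix $E\in\Sigma$ and $I=(E-\sigma,E+\sigma)$. Let $p(\ell)$ be the number of components of $I\setminus\Sigma$ of length greater than $\ell$. Then $p(\ell)\le1$ for $\ell\ge\gamma$. Also $p(\ell)=0$ for $\ell\ge\sigma$, because $E\in\Sigma$.

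Let $0<\ell<\gamma$, and let $(x_1,y_1)$ and $(x_2,y_2)$ be two components of length greater than $\ell$, with $y_1\le x_2$. We have $d\ge\ell/2$ at both $y_1-\ell/2$ and $x_2+\ell/2$. These points lie on opposite sides of $y_1\in\Sigma$, within distance $x_2-y_1+\ell$ of it. Proposition 2, applied at $y_1$, gives $\ell/2\le C_0(x_2-y_1+\ell)^{10/9}$. Thus
$$x_2-y_1\ \ge\ \frac{\ell^{9/10}}{2C_0}-\ell\ \ge\ \frac{\ell^{9/10}}{4C_0}.$$
Since $|I|=2\sigma$, it follows that $p(\ell)\le1+8C_0\sigma\ell^{-9/10}$. Therefore
$$|I\setminus\Sigma|=\int_0^\sigma p(\ell)\,d\ell\ \le\ \sigma+8C_0\sigma\int_0^\gamma\ell^{-9/10}\,d\ell=\sigma+80C_0\gamma^{1/10}\sigma .$$
Subtracting this from $2\sigma$ proves Theorem 1. ∎

The rest of the paper proves Proposition 2. We assume from now on that $\|V\|_\infty\le1$.

## 3. Measuring the distance to the spectrum

For a bounded continuous function $M$ from $\mathbb R^\nu$ to the $2\times2$ matrices, define
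$$\mu(M)=\inf\bigl\{\|u'-M(x\omega)u\|:\ u\in H^1(\mathbb R;\mathbb C^2),\ \|u\|=1\bigr\}.$$
Clearly
$$|\mu(M)-\mu(\widetilde M)|\le\sup|M-\widetilde M|.\tag{2}$$

Write $\partial=\omega\cdot\nabla_\theta$. We say that a bounded $C^1$ map $B:\mathbb R^\nu\to SL_2(\mathbb R)$ *conjugates $M$ to $\widetilde M$* if
$$\partial B=MB-B\widetilde M .$$
It then conjugates $M+F$ to $\widetilde M+B^{-1}FB$ for any $F$. Successive conjugations compose by multiplication.

Along the line $\theta=x\omega$, multiplication by $B$ is a bijection of $H^1$, and $(Bv)'-MBv=B(v'-\widetilde Mv)$. Since $|B^{-1}|=|B|$, this gives
$$(\sup|B|)^{-2}\,\mu(\widetilde M)\le\mu(M)\le(\sup|B|)^2\,\mu(\widetilde M).\tag{3}$$

Fix $E\in\Sigma$, so that $E\ge-1$. We write the eigenvalue equation at energy $E+t$ as $u'=M_t(x\omega)u$, where
$$k=\sqrt{E+2}\ge1,\qquad M_t=\begin{pmatrix}0&k\\ (U-E-t)/k&0\end{pmatrix}.\tag{4}$$
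The scaling by $k$ will make all estimates uniform in $E$.

**Lemma 3.** *We have $\mu(M_0)=0$, and $d(E+t)\le13k\,\mu(M_t)$ for $|t|\le1$.*

*Proof.* If $\psi\in H^2(\mathbb R)$ and $u=(\psi,\psi'/k)$, then $u'-M_0u=(0,-(H-E)\psi/k)$. So $\mu(M_0)=0$ by Weyl's criterion.

Let $d=d(E+t)$. Then $d\le1$, and we may assume $d>0$. Put $q=V-E-t$, so that $|q|\le3k^2$. Given $u\in H^1$, let $f=u'-M_tu$, that is,
$$u_1'=ku_2+f_1,\qquad u_2'=qu_1/k+f_2 .$$
The function $\phi=(H-E-t)^{-1}u_1$ satisfies $-\phi''+q\phi=u_1$ and $\|\phi\|\le\|u_1\|/d$. Hence
$$\|\phi'\|^2=\langle u_1,\phi\rangle-\langle q\phi,\phi\rangle\le4k^2\|u_1\|^2/d^2 .$$
Integrating by parts,
$$\|u_1\|^2=\langle u_1',\phi'\rangle+\langle qu_1,\phi\rangle=\langle f_1,\phi'\rangle-k\langle f_2,\phi\rangle ,$$
so $\|u_1\|\le3k\|f\|/d$. Similarly,
$$k\|u_2\|^2=-\langle u_1,qu_1/k+f_2\rangle-\langle f_1,u_2\rangle\le3k\|u_1\|^2+\|f\|\,\|u\| .$$
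Thus $\|u\|^2\le4\|u_1\|^2+\|f\|\,\|u\|$, and so $\|u\|\le4\|u_1\|+\|f\|\le13k\|f\|/d$. ∎

Let $J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$, and let $sl_2(\mathbb R)$ denote the real traceless $2\times2$ matrices. If $A\in sl_2(\mathbb R)$, then $JA$ is symmetric. If $B\in SL_2(\mathbb R)$, then
$$JB^{-1}=B^TJ.\tag{5}$$

**Lemma 4.** *Let $A,Q\in sl_2(\mathbb R)$ be constant, with $JQ$ positive semidefinite. Then $\mu(A+tQ)\le\mu(A)$ holds for all $t\ge0$ or for all $t\le0$.*

*Proof.* Let $\lambda_-\le\lambda_+$ be the eigenvalues of $JA$. By Plancherel's theorem, $\mu(A)$ is the infimum over $\xi\in\mathbb R$ of the least singular value of $A-i\xi$, or equivalently of $JA-i\xi J$. The latter matrix is Hermitian, with eigenvalues
$$\frac{\lambda_++\lambda_-}{2}\pm\sqrt{\Bigl(\frac{\lambda_+-\lambda_-}{2}\Bigr)^2+\xi^2}\,.$$
As $\xi$ varies, these fill $(-\infty,\lambda_-]\cup[\lambda_+,\infty)$. Hence
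$$\mu(A)=\min\bigl\{\max(\lambda_+,0),\ \max(-\lambda_-,0)\bigr\}.$$
When $A$ is replaced by $A+tQ$, both $\lambda_\pm$ are nondecreasing in $t$. So the first entry of the minimum is nondecreasing and the second is nonincreasing. Take $t\le0$ if the first entry attains the minimum at $t=0$, and $t\ge0$ otherwise. ∎

## 4. The conjugation lemma

Let $L_0\ge4$ be a large constant, to be fixed in Lemma 5. The constants $C$ in this section do not depend on $L_0$. Put
$$L_{j+1}=L_j^{3/2},\qquad N_j=L_j^{2/b}.$$
For a matrix function $F(\theta)=\sum_{n\in\frac12\mathbb Z^\nu}\widehat F(n)e^{2\pi in\cdot\theta}$, write $[F]=\widehat F(0)$ for its mean, and set
$$\|F\|_j=\sum_n|\widehat F(n)|\,(1+|n|/N_j)^s .$$
These norms are submultiplicative, are nonincreasing in $j$, and dominate $\sup|F|$. Functions of finite norm are $C^1$.

We use two classes of functions of finite norm.

- A *perturbation* takes values in $sl_2(\mathbb R)$ and is $\mathbb Z^\nu$-periodic.
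- A *gauge* takes values in $SL_2(\mathbb R)$ and satisfies $B(\cdot+n)=\pm B$ for each $n\in\mathbb Z^\nu$.

Products of gauges are gauges, and $\|B^{-1}\|_j=\|B\|_j$ by (5). If $F$ is a perturbation and $B$ is a gauge, then $B^{-1}FB$ is a perturbation.

**Lemma 5.** *The following holds if $L_0$ is large enough in terms of $a$ and $b$. Let $j\geq 0$ and $L=L_j$, and let $A\in sl_2(\mathbb R)$ satisfy $|A+A^T|\le3$. Then there are $r\in[-1,1]$ and a gauge $Z$ with $\|Z\|_{j+1}\le L^4$ that have the following property.*

*For every perturbation $F$ with $\|F\|_j\le L^{-100}$, there is a gauge $W$ with $\|W\|_{j+1}\le L^4$ that conjugates $A+F$ to*
$$rA+[Z^{-1}FZ]+F^+,$$
*where $F^+$ is a perturbation with $\|F^+\|_{j+1}\le L^{-75}\|F\|_j$.*

Note that $r$ and $Z$ do not depend on $F$, and that no bound on $|A|$ is assumed.

*Proof.* We use the following remark twice. If an operator $T$ on a finite-dimensional complex Hilbert space is put in upper triangular form in an orthonormal basis, then its entries above the diagonal are those of $T+T^*$. They are therefore bounded by $|T+T^*|$.

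Put
$$K=N_{j+1}=L^{3/b},\qquad\beta=a(2K)^{-b}=a2^{-b}L^{-3},\qquad\xi_n=2\pi n\cdot\omega .$$
By (1),
$$|\xi_n|\ge2\beta\qquad(n\in\mathbb Z^\nu,\ 0<|n|\le2K).\tag{6}$$
Write the eigenvalues of $A$ as $\pm i\rho$, where $\rho$ is nonnegative or purely imaginary.

*Step 1: choice of $r$ and $Z$.* If $|\xi_n-2\rho|\ge\beta$ for all $n\in\mathbb Z^\nu$ with $0<|n|\le K$, take $r=1$, $Z=\mathrm{Id}$ and $K'=K$.

Otherwise, pick $m\in\mathbb Z^\nu$ with $0<|m|\le K$ and $|\xi_m-2\rho|<\beta$. By (6), $\rho$ is real and $2\rho>\beta$. Take $K'=2K$ and
$$r=1-\frac{\xi_m}{2\rho},\qquad Z(\theta)=\exp\Bigl(\frac{\pi m\cdot\theta}{\rho}A\Bigr)=\cos(\pi m\cdot\theta)\,\mathrm{Id}+\sin(\pi m\cdot\theta)\,\frac A\rho .$$
Then $|2r\rho|<\beta$, and so $|r|<1$. The remark gives $|A|\le\rho+3$, and hence $\|Z\|_{j+1}\le2^s(1+|A|/\rho)\le CL^3$.

In both cases $Z$ is a gauge that conjugates $A$ to $rA$, we have $\|Z\|_{j+1}\le CL^3$, and
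$$|\xi_n|\ge\beta,\qquad|\xi_n\pm2r\rho|\ge\beta\qquad(n\in\mathbb Z^\nu,\ 0<|n|\le K').\tag{7}$$

*Step 2: truncation.* Let $h=\|F\|_j$, and let $F_{\le K}$ be the part of the Fourier series of $F$ with $|n|\le K$. Put
$$\widetilde F=Z^{-1}FZ,\qquad G=Z^{-1}F_{\le K}Z .$$
Then $Z$ conjugates $A+F$ to $rA+\widetilde F$, and $G$ is a perturbation whose frequencies satisfy $|n|\le K'$.

For $|n|>K$ we have $1+|n|/K\le(2N_j/K)(1+|n|/N_j)$. Since $(N_j/K)^s=L^{-100}$, this gives $\|F-F_{\le K}\|_{j+1}\le2^sL^{-100}h$. Therefore
$$\|\widetilde F\|_{j+1}+\|G\|_{j+1}\le CL^6h,\qquad\|\widetilde F-G\|_{j+1}\le CL^{-94}h.\tag{8}$$

*Step 3: averaging.* Define $TX=r(AX-XA)$ and $D=\partial-T$. On the three-dimensional space $sl_2(\mathbb C)$, with the Hilbert–Schmidt inner product, $T$ has eigenvalues $0,\pm2ir\rho$, and $|T+T^*|\le2|A+A^T|\le6$.

Let $0<|n|\le K'$. By (7) and the remark, $i\xi_n-T$ is unitarily equivalent to a triangular $3\times3$ matrix whose diagonal entries have modulus at least $\beta$ and whose other entries have modulus at most $6$. Its inverse thus has norm at most $C\beta^{-3}\le CL^9$. Define
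$$Y(\theta)=\sum_{n\in\mathbb Z^\nu,\ 0<|n|\le K'}(i\xi_n-T)^{-1}\widehat G(n)\,e^{2\pi in\cdot\theta}.$$
The terms with indices $\pm n$ are complex conjugates, so $Y$ is a perturbation. For large $L_0$,
$$DY=G-[G],\qquad\|Y\|_{j+1}\le CL^{15}h\le1 .$$

Put $W=Ze^Y$. Both $Z$ and $W$ have $\|\cdot\|_{j+1}$-norm at most $CL^3\le L^4$. The gauge $e^Y$ conjugates $rA+\widetilde F$ to
$$e^{-Y}(rA+\widetilde F)e^Y-e^{-Y}\partial e^Y=rA+e^{-Y}\bigl(\widetilde Fe^Y-De^Y\bigr).$$
This function is real and $\mathbb Z^\nu$-periodic, and it is traceless because $\det e^Y=1$. It remains to estimate
$$F^+=e^{-Y}\bigl(\widetilde Fe^Y-De^Y\bigr)-[\widetilde F].$$

Since $D$ obeys the Leibniz rule, the exponential series gives $\|De^Y-DY\|_{j+1}\le C\|Y\|_{j+1}\|DY\|_{j+1}$. Also $\|e^{\pm Y}-\mathrm{Id}\|_{j+1}\le C\|Y\|_{j+1}$. So $F^+$ differs from
$$\widetilde F-DY-[\widetilde F]=(\widetilde F-G)-[\widetilde F-G]$$
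by a term of norm at most
$$C\|Y\|_{j+1}\bigl(\|\widetilde F\|_{j+1}+\|DY\|_{j+1}\bigr)\le CL^{21}h^2.$$
Using (8) and $h\le L^{-100}$, we conclude that for large $L_0$,
$$\|F^+\|_{j+1}\le C(L^{-94}+L^{-79})h\le L^{-75}h .\qquad∎$$

## 5. Proof of Proposition 2

Fix $L_0$ as in Lemma 5, and put $\delta_1=L_0^{-150}$ and $\sigma_0=L_0^{-120}$. Let $E\in\Sigma$. If $\sigma>\sigma_0$, then trivially $d\le\sigma\le\sigma_0^{-1/9}\sigma^{10/9}$ on $[E-\sigma,E+\sigma]$. So assume $\sigma\le\sigma_0$.

In the notation (4), we have $M_t=A_0+F_0+(t/k)P$, where
$$A_0=\begin{pmatrix}0&k\\-E/k&0\end{pmatrix},\qquad P=\begin{pmatrix}0&0\\-1&0\end{pmatrix},\qquad F_0=-\frac UkP .$$
Note that $|A_0+A_0^T|=2/k\le2$, that $\|F_0\|_0\le\delta(U)$, and that $JP=\operatorname{diag}(1,0)$ is positive semidefinite.

*Step 1: iterate Lemma 5 at the energy $E$.* We construct gauges $B_j$ that conjugate $M_0$ to $A_j+F_j$, where $A_j\in sl_2(\mathbb R)$ is constant, $F_j$ is a perturbation, and
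$$\|B_j\|_j\le L_j^8,\qquad\|F_j\|_j\le L_j^{-150},\qquad|A_j+A_j^T|\le3-L_j^{-1}.\tag{9}$$
For $j=0$, take $B_0=\mathrm{Id}$. Given (9), apply Lemma 5 to $A_j$ and $F_j$ to obtain $r_j$, $Z_j$, $W_j$ and $F_j^+$. Set
$$B_{j+1}=B_jW_j,\qquad F_{j+1}=F_j^+,\qquad A_{j+1}=r_jA_j+[Z_j^{-1}F_jZ_j].$$
With $L=L_j$, the three bounds (9) at level $j+1$ follow from
$$L^8L^4=L_{j+1}^8,\qquad L^{-75}L^{-150}=L_{j+1}^{-150},\qquad3-L^{-1}+2L^{-142}\le3-L^{-3/2}.$$

*Step 2: apply Lemma 5 once at the energy $E+t$.* Let $\eta=\sigma/k\le L_0^{-120}$. Since $L_{j+1}^{-120}=L_j^{-180}$, we can choose $j$ so that $L=L_j$ satisfies
$$L^{-180}<\eta\le L^{-120}.$$
For $|t|\le\sigma$, the gauge $B_j$ conjugates $M_t$ to $A_j+\Phi_t$, where
$$\Phi_t=F_j+\frac tkB_j^{-1}PB_j,\qquad\|\Phi_t\|_j\le L^{-150}+L^{16}\eta\le\min\{L^{-100},\,2L^{30}\eta\}.$$
Apply Lemma 5 to $A_j$ and $\Phi_t$, with the same $r_j$ and $Z_j$ as in Step 1. Composing with $B_j$, we obtain a gauge of supremum norm at most $L^{12}$ that conjugates $M_t$ to
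$$A_{j+1}+\frac tkQ+R_t,\qquad\sup|R_t|\le2L^{-45}\eta .\tag{10}$$
Here $Q=[(B_jZ_j)^{-1}P(B_jZ_j)]$ does not depend on $t$. By (5),
$$JQ=\bigl[(B_jZ_j)^T(JP)(B_jZ_j)\bigr],$$
which is positive semidefinite.

*Step 3: use monotonicity.* By Lemma 3, $\mu(M_0)=0$. So (3) and (10) give $\mu(A_{j+1}+R_0)=0$, and then (2) gives $\mu(A_{j+1})\le2L^{-45}\eta$. By Lemma 4,
$$\mu\Bigl(A_{j+1}+\frac tkQ\Bigr)\le2L^{-45}\eta$$
for all $t\in[0,\sigma]$ or for all $t\in[-\sigma,0]$. For these $t$, (2), (3) and (10) yield
$$\mu(M_t)\le L^{24}\cdot4L^{-45}\eta\le L^{-20}\eta\le\eta^{10/9}.$$
Finally, by Lemma 3 and $k\ge1$,
$$d(E+t)\le13k(\sigma/k)^{10/9}\le13\sigma^{10/9}.$$
This proves Proposition 2 with $C_0=\max\{13,\sigma_0^{-1/9}\}$, and with it Theorem 1 and Theorem H. ∎
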